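\documentclass[12pt,reqno,letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sK}{\mathsf{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Stability of soliton trains for the 1D Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
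\subjclass{primary 35Q55, secondary 35Q51, 35B35, 35B40}
\keywords{Zakharov system, multi-solitons, orbital stability, asymptotic stability}

\begin{document}

\begin{abstract}
Wu (1994) and Ohta (1995) showed that a single solitary wave of the one-dimensional Zakharov system is orbitally stable. We prove that a sum of $N\geq2$ well-separated solitary waves, ordered by speed, is stable in the energy space for all positive times, and asymptotically stable near each wave. The waves need not be small, but their frequencies and speeds must satisfy $4|\omega_{j+1}-\omega_j|<(c_{j+1}-c_j)^2$. The monotonicity formula of Martel-Merle-Tsai (2006) does not apply, because the nonlinearity is effectively cubic. We replace it by a maximum principle for the momentum lying to the right of a point. The same principle gives the stability of soliton trains for the focusing Schr\"odinger equation with any power between cubic and quintic.
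\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the one-dimensional Zakharov system, which we write in Hamiltonian form:
$$
\text{1D ZS}\quad\left\{
\begin{aligned}
&i\partial_tu+\partial_x^2u=nu\\
&\partial_tn+\partial_xv=0\\
&\partial_tv+\partial_xn=-\partial_x|u|^2
\end{aligned}\right.\qquad
\begin{aligned}
&u=u(x,t)\in\mathbb{C}\\
&n=n(x,t),\ v=v(x,t)\in\R\\
&x\in\R,\ t\in\R.
\end{aligned}
$$
Eliminating $v$ gives $\partial_t^2n-\partial_x^2n=\partial_x^2|u|^2$. The local theory is due to Bourgain-Colliander \cite{BC96} and Ginibre-Tsutsumi-Velo \cite{GTV97}, and its limits were examined by Holmer \cite{Hol07}. In particular, the Cauchy problem for $\bu=(u,n,v)$ is globally well-posed in the energy space
$$\cX=H^1(\R;\mathbb{C})\times L^2(\R;\R)\times L^2(\R;\R).$$
For $\omega>0$ and $|c|<1$, let $Q(y)=\sqrt{2\omega}\sech(\sqrt\omega y)$, $\phi=\sqrt{1-c^2}\,Q$, and
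$$\bR_{\omega,c}[\gamma,\sigma](x)=\big(e^{i\gamma+icy/2}\phi(y),\,-Q^2(y),\,-cQ^2(y)\big),\qquad y=x-\sigma.$$
Then $\bR_{\omega,c}[\gamma+(\omega+\frac14c^2)t,\sigma+ct]$ solves 1D ZS. These are the solitary waves. Two of them with nearly equal frequencies drift out of phase, and this is the mechanism behind the ill-posedness in \cite[\S4]{Hol07}. Stability can therefore hold only modulo phase and position. For one wave, it does.

\begin{theorem}[\cite{Wu94}, \cite{Oht95}; see also \cite{AB10}]
Let $\omega>0$, $|c|<1$. For each $\epsilon>0$ there is $\delta>0$ such that $\|\bu(0)-\bR_{\omega,c}[0,0]\|_\cX\le\delta$ implies $\inf_{\gamma,\sigma}\|\bu(t)-\bR_{\omega,c}[\gamma,\sigma]\|_\cX\le\epsilon$ for all $t$.
\end{theorem}

A typical large solution is expected to break up into radiation and a train of solitary waves that recede from one another. Rialland \cite{Ria} constructed solutions converging to a prescribed train. Our aim is to show that trains survive perturbation, which to our knowledge was not known for any $N\ge2$. We fix $N\geq2$, frequencies $\omega_j>0$ and speeds $-1<c_1<\dots<c_N<1$ with
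\begin{equation}\label{E:gap}
4|\omega_{j+1}-\omega_j|<(c_{j+1}-c_j)^2,\qquad1\le j<N.
\end{equation}
This includes waves of equal frequency, however large, with arbitrary distinct speeds. It also includes all sufficiently small waves with given speeds.

Our first and main result is stability in the energy space.

\begin{theorem}\label{T:stab}
Assume \eqref{E:gap}. There are $C,\epsilon_1>0$ with the following property. Suppose that
$$\Big\|\bu(0)-\sum_{j=1}^N\bR_{\omega_j,c_j}[\gamma_j^0,\sigma_j^0]\Big\|_\cX\le\delta,\qquad\sigma_{j+1}^0-\sigma_j^0\ge L,\qquad\epsilon_*:=\delta+L^{-1/4}\le\epsilon_1.$$
Then there are $C^1$ functions $\gamma_j,\sigma_j$ with $|\sigma_j(0)-\sigma_j^0|\le C\epsilon_*$ such that, for all $t\ge0$,
$$\Big\|\bu(t)-\sum_{j=1}^N\bR_{\omega_j,c_j}[\gamma_j(t),\sigma_j(t)]\Big\|_\cX+\sum_{j=1}^N|\dot\sigma_j(t)-c_j|\le C\epsilon_*.$$
\end{theorem}

The closest earlier work is that of Martel-Merle-Tsai \cite{MMT06} on the nonlinear Schr\"odinger equation (NLS), which followed their theorem for generalized KdV \cite{MMT02}. Condition \eqref{E:gap} and the Lyapunov functional used in \S\ref{S:stab} are theirs. Their proof rests on the fact that momentum can only flow from left to right across a line drawn between two waves. This requires a nonlinearity that vanishes at least to quintic order, so that the focusing part of the flux is absorbed by the kinetic part when the mass is small. For 1D ZS the focusing part behaves like $-|u|^4$, and the absorption fails however small the mass is. The space between the waves may contain small bound clusters, which do not disperse and whose flux has no sign. Averaging over lines leaves an error of order $1/t$, which is not integrable.

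We let the solution choose the cut. At each time we maximize, over $x$, the momentum to the right of $x$ plus a strongly convex function of the mass to the right of $x$. At a maximum point, every neighboring block of mass $M$ must move away with speed much larger than $M$, or else be accompanied by enough acoustic energy. In both cases the positive part of the flux dominates. This maximum principle, Proposition \ref{P:mono}, is the main new ingredient. We do not know whether \eqref{E:gap} is necessary.

Our second result says that every wave in the train settles down.

\begin{theorem}\label{T:asym}
In Theorem \ref{T:stab}, if $\epsilon_1$ is small enough, there are $\omega_j^+,c_j^+$ with $|\omega_j^+-\omega_j|+|c_j^+-c_j|\le C\epsilon_*$ such that, as $t\to+\infty$,
$$\dot\sigma_j(t)\to c_j^+,\qquad\dot\gamma_j(t)\to\omega_j^++\tfrac14(c_j^+)^2,$$
$$\big(e^{-i\gamma_j(t)}u,n,v\big)(\cdot+\sigma_j(t),t)\to\bR_{\omega_j^+,c_j^+}[0,0]$$
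weakly in $\cX$ and strongly in $L^\infty_{\rm loc}\times L^2_{\rm loc}\times L^2_{\rm loc}$.
\end{theorem}

Only local convergence can be expected, since the perturbation may contain radiation and further small waves. Given Theorem \ref{T:stab}, the proof works near one wave at a time. We use a virial estimate in the manner of Kowalczyk-Martel-Mu\~noz \cite{KMM22} and Martel \cite{Mar22}, and combine it with a linear smoothing estimate as in Cuccagna-Maeda \cite{CM25}. For this the linearized operator must have no internal modes, embedded eigenvalues or threshold resonances. Martel-Rialland \cite{MR25} excluded internal modes for small waves. In \S\ref{S:spec} we obtain what we need at all sizes by counting sign changes on the Fourier side. Total positivity was brought into the stability theory of solitary waves by Albert \cite{Alb92}, for self-adjoint operators; see also \cite{AL26}. The proof of Theorem \ref{T:asym} is completed in \S\ref{S:asym}.

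Our last result concerns the equation
\begin{equation}\label{E:NLS}
i\partial_tu+\partial_x^2u+|u|^\alpha u=0,\qquad2\le\alpha<4,
\end{equation}
whose solitary waves are $e^{i\gamma+icy/2}Q_\omega(y)$, with $Q_\omega$ the positive even ground state.

\begin{theorem}\label{T:NLS}
Theorem \ref{T:stab} holds for \eqref{E:NLS}, with $\cX=H^1(\R)$, for all real speeds $c_1<\dots<c_N$ and frequencies $\omega_j>0$ satisfying \eqref{E:gap}.
\end{theorem}

These powers are excluded by the flatness hypothesis of \cite{MMT06}. For $\alpha=2$, complete integrability gives stronger results; see Koch-Tataru \cite{KT24}. The proof is in \S\ref{S:NLS}.

\section{Conservation laws and modulation}\label{S:prelim}

Below, $C,\kappa,\theta$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on the $\omega_j$ and $c_j$. Define
$$\rho=|u|^2,\qquad J=\Im(\bar uu_x),\qquad p=J+nv,\qquad e=|u_x|^2+n\rho+\tfrac12(n^2+v^2).$$
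The mass $M=\int\rho$, momentum $P=\int p$ and energy $E=\int e$ are conserved, and
\begin{equation}\label{E:local}
\rho_t+2J_x=0,\qquad p_t+\Sigma_x=0,\qquad\Sigma=2|u_x|^2+n\rho+\tfrac12(n^2+v^2)-\tfrac12\rho_{xx}.
\end{equation}
The case $(k,s)=(1,0)$ of \cite[Prop.\ 1.2]{GTV97} and the conservation laws give a global flow on $\cX$, continuous in the data on bounded time intervals. Data in $H^\infty$ give $H^\infty$ solutions \cite{SS79}. Integrated identities can therefore be checked for smooth solutions and extended by density.

Let $L_-=-\partial_y^2+\omega-Q^2$ and $L_+=L_--2Q^2$. The wave $\bR=\bR_{\omega,c}[\gamma,\sigma]$ is a critical point of $S=E-cP+(\omega+\frac14c^2)M$.

\begin{lemma}[Coercivity]\label{L:coer}
For $\bh=(e^{i\gamma+icy/2}(a+ib),m,\nu)$, the quadratic part of $S(\bR+\bh)-S(\bR)$ is at least
$$\kappa\|\bh\|_\cX^2-C\Big[\Big(\int\phi a\Big)^2+\Big(\int\phi'a\Big)^2+\Big(\int\phi b\Big)^2\Big].$$
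\end{lemma}

\begin{proof}
After completing squares, the quadratic part is
$$(L_+a,a)+(L_-b,b)+\frac12\int(\nu-cm)^2+\frac{1-c^2}2\int\Big(m+\frac{2\phi a}{1-c^2}\Big)^2.$$
By Weinstein \cite{Wei85}, the sum of the first two terms is coercive in $H^1$ when $a\perp Q,Q'$ and $b\perp Q$.
\end{proof}

Given $C^1$ functions $\gamma,\sigma,\omega,c$ of time, let $y=x-\sigma$ and write
\begin{equation}\label{E:decomp}
\bu=\big(e^{i\gamma+icy/2}(\phi+w),\,-Q^2+m,\,-cQ^2+\nu\big),\quad w=a+ib,\quad z=(a,b,m,\nu).
\end{equation}
Set $\mu_1=\dot\gamma-\frac12c\dot\sigma+\frac14c^2-\omega$ and $\mu_2=\dot\sigma-c$. In the variables $(y,t)$, 1D ZS reads
\begin{equation}\label{E:z}
\partial_tz=\cA z-\mu_1Z_1+\mu_2Z_2-\dot\omega Z_3-\dot cZ_4+\mathcal N,
\end{equation}
where
\begin{gather*}
\cA z=\big(L_-b,\ -L_-a-\phi m,\ cm'-\nu',\ c\nu'-m'-2(\phi a)'\big),\\
Z_1=(0,\phi,0,0),\qquad Z_2=\partial_y(\phi,0,-Q^2,-cQ^2),\\
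Z_3=\partial_\omega(\phi,0,-Q^2,-cQ^2),\qquad Z_4=(\partial_c\phi,\tfrac12y\phi,0,-Q^2).
\end{gather*}
The $w$, $m$ and $\nu$ components of $\mathcal N$ are
$$-i(m+\mu_1+\tfrac12\dot cy)w+\mu_2w_y,\qquad\mu_2m_y,\qquad\mu_2\nu_y-(|w|^2)_y.$$
Differentiating $L_-\phi=0$ gives
\begin{equation}\label{E:ker}
\cA Z_1=\cA Z_2=0,\qquad\cA Z_3=Z_1,\qquad\cA Z_4=-Z_2.
\end{equation}

Let $(\omega^0,c^0)$ be one of the pairs $(\omega_j,c_j)$. A superscript $0$ will indicate evaluation at this pair. Define
\begin{align*}
\Lambda_1z&=\Im\int e^{i(c-c^0)y/2}w\,\phi^0,&\Lambda_2z&=\Re\int e^{i(c-c^0)y/2}w\,(\phi^0)',\\
\Lambda_3z&=\int\phi a,&\Lambda_4z&=-\int\big(2\phi'b+Q^2(\nu+cm)\big).
\end{align*}
The last two come from the first variations of $M$ and $P-\frac c2M$. For all $(\omega,c)$, a direct calculation gives
\begin{equation}\label{E:symp}
\Lambda_i\cA=0,\qquad\Lambda_iZ_1=\Lambda_iZ_2=0\qquad(i=3,4).
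\end{equation}
At $(\omega,c)=(\omega^0,c^0)$ the matrix $(\Lambda_iZ_k)$ is block diagonal, with blocks
\begin{equation}\label{E:blocks}
\begin{pmatrix}\|\phi\|_{L^2}^2&0\\0&\|\phi'\|_{L^2}^2\end{pmatrix},\qquad
\begin{pmatrix}(1-c^2)\omega^{-1/2}&-4c\,\omega^{1/2}\\8c\,\omega^{1/2}&2(1-c^2)\omega^{1/2}+\frac{16}3\omega^{3/2}\end{pmatrix}.
\end{equation}
Both have positive determinant. Let $\Omega(y)=\sech(\kappa_0y)$ with $\kappa_0=\frac14\min_j\sqrt{\omega_j}$, and set
$$\|z\|_\Omega=\|\Omega z\|_{L^2},\qquad[z]^2=\|\Omega a\|_{L^2}^2+\|\Omega b\|_{L^2}^2+\|\Omega m\|_{H^{-1}}^2.$$

\begin{lemma}[Modulation]\label{L:mod}
Suppose $\|\Omega(\cdot-\sigma')(\bu-\bR_{\omega^0,c^0}[\gamma',\sigma'])\|_{L^2}\le\epsilon$, with $\epsilon$ small. There is a locally unique $(\gamma,\sigma,\omega,c)$, within $C\epsilon$ of $(\gamma',\sigma',\omega^0,c^0)$, such that $\Lambda_iz=0$ for $1\le i\le4$. Moreover $\|z\|_\Omega\le C\epsilon$. Along a solution these parameters are $C^1$, and
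\begin{equation}\label{E:modeq}
|\dot\omega|+|\dot c|\le C\|z\|_\Omega^2,\qquad|\mu|\le C[z]+C\|z\|_\Omega^2.
\end{equation}
With $U(y)=e^{-i\gamma-ic^0y/2}u(y+\sigma)$, we also have
\begin{equation}\label{E:orth}
\Im\int U\phi^0=\Re\int U(\phi^0)'=0.
\end{equation}
\end{lemma}

\begin{proof}
Each $\Lambda_iz$ is an affine function of $\bu$ whose coefficients are smooth in the parameters and are $O(\Omega^3)$, as are their derivatives. At the solitary wave, the derivatives of $z$ in $\gamma,\sigma,\omega,c$ are $-Z_1$, $Z_2+\frac c2Z_1$, $-Z_3$, $-Z_4$. So \eqref{E:blocks} and the implicit function theorem give the parameters. They are $C^1$ in time because $\bu\in C^1(\R;H^{-1})$.

Now differentiate $\Lambda_iz=0$ using \eqref{E:z}. For $i=1,2$ we have $|\Lambda_i\cA z|\le C[z]$. For $i=3,4$ we use \eqref{E:symp}. This gives
\begin{align*}
|\mu|&\le C[z]+C(|\dot\omega|+|\dot c|)+C\|z\|_\Omega(\|z\|_\Omega+|\mu|),\\
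|\dot\omega|+|\dot c|&\le C\|z\|_\Omega(\|z\|_\Omega+|\mu|+|\dot\omega|+|\dot c|),
\end{align*}
and \eqref{E:modeq} follows. Finally, $U=e^{i(c-c^0)y/2}(\phi+w)$, and $\phi$ does not contribute to \eqref{E:orth}, by parity.
\end{proof}

\section{A maximum principle for the momentum}\label{S:mono}

Let $\vartheta(r)=\frac2\pi(1+r^2)^{-2}$ and $\Theta(r)=\int_{-\infty}^r\vartheta$, so that $\Theta$ increases from $0$ to $1$. The polynomial decay of $\vartheta$ is needed in Step 3 below. For $t\geq1$, the mass and momentum to the right of $x$ are measured by
$$\cM(x,t)=\int\Theta\Big(\frac{x'-x}{\sqrt t}\Big)\rho(x',t)\,dx',\qquad\cP(x,t)=\int\Theta\Big(\frac{x'-x}{\sqrt t}\Big)p(x',t)\,dx'.$$

\begin{proposition}\label{P:mono}
Let $B,\eta>0$ and $|s_0|+3\eta<1$. There are $K,\epsilon_0,C>0$, depending only on $B,\eta,s_0$, such that the following holds. Let $\bu$ solve 1D ZS on $[t_0,t_1]$, with $t_0\ge1$ and $\|\bu(t)\|_\cX\le B$. Set $I_t=\{x:|x-s_0t|\le3\eta t\}$ and
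$$\Delta\cM=\cM(x,t)-\cM(s_0t_0,t_0),\qquad\Delta\cP=\cP(x,t)-\cP(s_0t_0,t_0).$$
Assume $|\Delta\cM|+|\Delta\cP|\le\epsilon_0$ for all $t\in[t_0,t_1]$ and $x\in I_t$. Then
$$\max_{x\in I_t}\Big(\Delta\cP-\frac{s_0}2\Delta\cM+K(\Delta\cM)^2\Big)\ge-Ct_0^{-1/2},\qquad t_0\le t\le t_1.$$
\end{proposition}

\begin{proof}
We will choose $K\ge2$ in Step 4. Until then, $C$ is independent of $K$.

\noindent\textbf{Step 1}. Choose a smooth function $\Psi$ with values in $[0,1]$ such that $\Psi(\xi)=0$ for $|\xi-s_0|\le\eta$, $\Psi(\xi)=1$ for $|\xi-s_0|\ge2\eta$, and $(\xi-s_0)\Psi'(\xi)\ge0$. Let $\psi=\Psi(x/t)$ and
$$W=\Delta\cP-\frac{s_0}2\Delta\cM+K(\Delta\cM)^2-\psi.$$
Take $\epsilon_0$ so small that $|W+\psi|\le\frac14$ and $4K\epsilon_0\le\eta$. Fix $t$, and let $x$ maximize $W(\cdot,t)$ on $I_t$. Comparison with the point $s_0t$ shows that $|x-s_0t|<2\eta t$. In particular $W_x(x,t)=0$. Define the number
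$$s=s_0-4K\Delta\cM(x,t),\qquad|s-s_0|\le\eta,$$
and the functions
$$Du=u_x-\tfrac{is}2u,\qquad g=|Du|^2+n^2+v^2,\qquad\tilde p=p-\tfrac s2\rho=\Im(\bar uDu)+nv.$$
We write $r=(x'-x)/\sqrt t$ and $\la f\ra=t^{-1/2}\int\vartheta(r)f(x')\,dx'$.

\noindent\textbf{Step 2}. For $h>0$, set
$$\chi_h=\Theta(r+h/\sqrt t)-\Theta(r-h/\sqrt t),\qquad M_h=\int\chi_h\rho,\qquad G_h=\int\chi_hg.$$
We claim that
\begin{equation}\label{E:away}
M_h^3\le CK^{-1}G_h+Ch^2t^{-2}.
\end{equation}
This is trivial for $h\ge\eta t$, because $M_h\le B^2$. For $h<\eta t$, both points $x\pm h$ lie in $I_t$. Split $\chi_h=\chi^++\chi^-$, where $\chi^\pm=|\Theta(r)-\Theta(r\mp h/\sqrt t)|$. By the definition of $s$,
$$0\ge W(x\pm h)-W(x)=\mp\int\chi^\pm\tilde p+K\Big(\int\chi^\pm\rho\Big)^2-\psi(x\pm h)+\psi(x).$$
Add these two inequalities and use $|\psi_{xx}|\le Ct^{-2}$. We obtain
$$\tfrac12KM_h^2\le\int\chi_h|\tilde p|+Ch^2t^{-2}\le(M_hG_h)^{1/2}+G_h+Ch^2t^{-2}.$$
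Multiply by $M_h\le B^2$ and use $M_h^{3/2}G_h^{1/2}\le\frac12M_h^3+\frac12G_h$. This proves \eqref{E:away}.

\noindent\textbf{Step 3}. We show that
\begin{equation}\label{E:quartic}
\la\rho^2\ra\le CK^{-1/2}\la g\ra+CK^{1/2}t^{-3/2}.
\end{equation}
Let $h\ge\sqrt t$, so that $\chi_h\ge\kappa$ on $[x-h,x+h]$. On an interval of length $2h$ we have $\|f\|_{L^\infty}^2\le(2h)^{-1}\|f\|_{L^2}^2+2\|f\|_{L^2}\|f'\|_{L^2}$. Apply this to $f=|u|$, for which $|f'|\le|Du|$. Using $M_h^2/h\le M_h^3+M_h/h^2$ and then \eqref{E:away}, we get
\begin{align*}
\int_{x-h}^{x+h}\rho^2&\le CM_h^{3/2}G_h^{1/2}+CM_h^2/h\\
&\le CK^{-1/2}G_h+CK^{1/2}M_h^3+Ch^{-2}\\
&\le CK^{-1/2}G_h+CK^{1/2}h^2t^{-2}+Ch^{-2}.
\end{align*}
Take $h=2^i\sqrt t$, multiply by $2^{-4i}t^{-1/2}$, and sum over $i\ge0$. Then \eqref{E:quartic} follows from
$$\vartheta(r)\le C\sum_{i\ge0}2^{-4i}\mathbf 1_{|r|\le2^i},\qquad\sum_{i\ge0}2^{-4i}\chi_{2^i\sqrt t}\le C\vartheta(r).$$
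To check the second inequality, use $\chi_{2^i\sqrt t}\le C2^i\vartheta(r)$ when $2^i\le|r|/2$, and $\chi_{2^i\sqrt t}\le1$ otherwise.

\noindent\textbf{Step 4}. By \eqref{E:local}, at the maximum point,
$$W_t=W_t+sW_x=\la\Sigma-sJ-s\tilde p\ra-\frac1{2\sqrt t}\la r\tilde p\ra-\frac{s-x/t}t\Psi'(x/t).$$
The last term, with its minus sign, is nonnegative, because $|s-s_0|\le\eta$. Since $|s|\le1-2\eta$,
\begin{equation}\label{E:flux}
\begin{aligned}
\Sigma-sJ-s\tilde p&=2|Du|^2+\tfrac12(n^2+v^2)-snv+n\rho-\tfrac12\rho_{xx}\\
&\ge2\kappa g-C\rho^2-\tfrac12\rho_{xx}.
\end{aligned}
\end{equation}
Integration by parts gives $|\la\rho_{xx}\ra|\le Ct^{-3/2}$. Also
$$\frac{|r\tilde p|}{2\sqrt t}\le\kappa g+C\frac{r^2}t(\rho+v^2),$$
and $r^2\vartheta(r)$ is bounded. Hence $W_t\ge\kappa\la g\ra-C\la\rho^2\ra-Ct^{-3/2}$. By \eqref{E:quartic}, we can fix $K$ so large that $W_t\ge-Ct^{-3/2}$.

The function $V(t)=\max_{I_t}W(\cdot,t)$ is continuous. Its lower right Dini derivative is at least $W_t(x,t)$, since $x$ is an interior maximum point. Also $V(t_0)\ge W(s_0t_0,t_0)=0$. Therefore $V(t)\ge-Ct_0^{-1/2}$. As $\psi\ge0$, the proposition follows.
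\end{proof}

\section{Stability of soliton trains}\label{S:stab}

We now prove Theorem \ref{T:stab}. Translate time so that the data are given at $t_0=L/2$. Note that $t_0^{-1/2}\le C\epsilon_*^2$.

\noindent\textbf{Step 1}. Apply Lemma \ref{L:mod} near each wave, with $(\omega^0,c^0)=(\omega_j,c_j)$. This gives functions $\gamma_j,\sigma_j$ for $t$ near $t_0$. We keep the frequencies and speeds fixed, and set
$$\bR_j=\bR_{\omega_j,c_j}[\gamma_j,\sigma_j],\qquad\bh=(h_u,h_n,h_v)=\bu-\sum_j\bR_j,\qquad d(t)=\|\bh(t)\|_\cX.$$
Then $d(t_0)+|\sigma_j(t_0)-\sigma_j^0|\le C\epsilon_*$. Let $\epsilon=D\epsilon_*$, where $D$ is a large constant. We will choose $D$ first and then $\epsilon_1$, so that $\epsilon$ is small. No constant $C$ depends on $D$.

By Lemma \ref{L:mod}, the parameters can be continued as long as
\begin{equation}\label{E:boot}
d(t)\le\epsilon,\qquad\sigma_{j+1}(t)-\sigma_j(t)\ge L/2.
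\end{equation}
Assume \eqref{E:boot} on $[t_0,t_1]$. By \eqref{E:modeq}, $|\dot\sigma_j-c_j|\le C\epsilon$. This improves the second inequality in \eqref{E:boot}, so it suffices to prove $d(t)\le\epsilon/2$.

Let $\beta_j=\omega_j+\frac14c_j^2$ and
$$s_j=\frac{2(\beta_{j+1}-\beta_j)}{c_{j+1}-c_j}=\frac{c_j+c_{j+1}}2+\frac{2(\omega_{j+1}-\omega_j)}{c_{j+1}-c_j}.$$
Condition \eqref{E:gap} says exactly that $c_j<s_j<c_{j+1}$. Fix $\eta>0$ with $c_j\le s_j-5\eta$ and $s_j+5\eta\le c_{j+1}$ for all $j$. Set
$$x_j^*=\sigma_j^0-c_jt_0,\qquad I_j(t)=\{x:|x-x_j^*-s_jt|\le4\eta t\}.$$
Since $c_{j+1}-c_j<2$, we have $\sigma_{j+1}^0\ge x_j^*+c_{j+1}t_0$. Thus $I_j(t)$ lies between $\sigma_j(t)$ and $\sigma_{j+1}(t)$, at distance at least $\eta t/2$ from both.

It follows that, for $x\in I_j(t)$, the cutoff $\Theta((\cdot-x)/\sqrt t)$ is within $Ct^{-3/2}$ of $0$ or $1$ on each interval $|x'-\sigma_k|\le\eta t/4$. Outside these intervals the waves are $O(e^{-\theta t})$ in norm. Consequently, for $x,\tilde x\in I_j(t)$,
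\begin{gather}
\Big|\cM(x,t)-\sum_{k>j}M(\bR_k)\Big|+\Big|\cP(x,t)-\sum_{k>j}P(\bR_k)\Big|\le C(d+t^{-3/2}),\label{E:near}\\
|\cM(x,t)-\cM(\tilde x,t)|+|\cP(x,t)-\cP(\tilde x,t)|\le C(d^2+t^{-3/2}).\label{E:osc}
\end{gather}

\noindent\textbf{Step 2}. Given points $x_j\in I_j(t)$, let $\Theta_j=\Theta((\cdot-x_j)/\sqrt t)$ for $1\le j<N$, and let $\Theta_0=1$, $\Theta_N=0$. The functions $\chi_j=\Theta_{j-1}-\Theta_j$ are nonnegative and sum to $1$. Set $\tilde c=\sum c_j\chi_j$, $\tilde\beta=\sum\beta_j\chi_j$ and
$$\mathcal F=\int(e-\tilde cp+\tilde\beta\rho).$$
Summation by parts gives
\begin{equation}\label{E:F}
\mathcal F=E-c_1P+\beta_1M-\sum_{j<N}(c_{j+1}-c_j)\Big(\cP-\frac{s_j}2\cM\Big)(x_j,t).
\end{equation}
Near $\sigma_j$, the weights $\tilde c,\tilde\beta$ equal $c_j,\beta_j$ up to $O(t^{-3/2})$, and $\bR_j$ is a critical point of $S_j=E-c_jP+\beta_jM$. Therefore
\begin{equation}\label{E:expand}
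\mathcal F=\sum_jS_j(\bR_j)+\mathcal H(\bh)+O(d^3+t^{-3/2}).
\end{equation}
Here the numbers $S_j(\bR_j)$ do not depend on time and, with $(R_u,R_n,R_v)=\sum\bR_j$,
\begin{multline*}
\mathcal H(\bh)=\int\Big(|h_u'|^2+\tilde\beta|h_u|^2+\tfrac12(h_n^2+h_v^2)-\tilde c\big(\Im(\bar h_uh_u')+h_nh_v\big)\\+R_n|h_u|^2+2h_n\Re(\bar R_uh_u)\Big).
\end{multline*}
Clearly $|\mathcal H(\bh)|\le Cd^2$. We claim that
\begin{equation}\label{E:coer}
\mathcal H(\bh)\ge\kappa d^2-C\sum_j\Big(\int\chi_j\rho-M(\bR_j)\Big)^2-C(d^4+t^{-3/2}).
\end{equation}
Choose $\varphi_0,\dots,\varphi_N$ with $\sum\varphi_k^2=1$ and $|\varphi_k'|\le C/t$. For $j\ge1$, require that $\varphi_j=1$ on $|x-\sigma_j|\le\eta t/8$ and $\varphi_j=0$ on $|x-\sigma_j|\ge\eta t/4$. Then $\mathcal H(\bh)=\sum\mathcal H(\varphi_k\bh)+O(t^{-2})$.

By convexity, $\tilde\beta-\frac14\tilde c^2\ge\min\omega_j$, and $|\tilde c|\le\max|c_j|<1$. So $\mathcal H(\varphi_0\bh)\ge\kappa\|\varphi_0\bh\|_\cX^2-Ce^{-\theta t}$. For $j\ge1$, $\mathcal H(\varphi_j\bh)$ agrees up to $O(t^{-3/2})$ with the form in Lemma \ref{L:coer} for $\bR_j$. Two of the three projections in that lemma are $O(e^{-\theta t})$, by \eqref{E:orth}. The third satisfies
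$$2\int\phi a=\int\chi_j\rho-M(\bR_j)+O(d^2+t^{-3/2}).$$
This proves \eqref{E:coer}.

\noindent\textbf{Step 3}. Fix $t\in[t_0,t_1]$. For $x\in I_j(t)$, let $\Delta_j\cM$ and $\Delta_j\cP$ be the increments of $\cM$ and $\cP$ from $(x_j^*+s_jt_0,t_0)$ to $(x,t)$. Let $\Gamma_j=\Delta_j\cP-\frac{s_j}2\Delta_j\cM$. By \eqref{E:near} the increments are $O(\epsilon)$ on the whole time interval. So Proposition \ref{P:mono} applies, with the origin moved to $x_j^*$, for each of the three slopes $s_0=s_j$ and $s_0=s_j\pm\eta$.

The slope $s_j$ gives a point $x_j\in I_j(t)$ at which
\begin{equation}\label{E:a}
\Gamma_j\ge-C(\Delta_j\cM)^2-C\epsilon_*^2.
\end{equation}
From now on everything is evaluated at these points. The other two slopes involve different points, at time $t$ and at time $t_0$. By \eqref{E:osc}, changing the points costs $O(\epsilon^2)$. Thus $\Gamma_j\mp\frac\eta2\Delta_j\cM\ge-C\epsilon^2$, that is,
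\begin{equation}\label{E:b}
\Gamma_j\ge\tfrac\eta2|\Delta_j\cM|-C\epsilon^2.
\end{equation}

\noindent\textbf{Step 4}. Define $\mathcal F(t)$ using the points $x_j$, and $\mathcal F(t_0)$ using the points $x_j^*+s_jt_0$. By \eqref{E:F} and conservation,
\begin{equation}\label{E:diff}
\mathcal F(t)-\mathcal F(t_0)=-\sum_{j<N}(c_{j+1}-c_j)\Gamma_j.
\end{equation}
The left side is $O(\epsilon^2)$ by \eqref{E:expand}. Together with \eqref{E:b}, this yields $|\Delta_j\cM|\le C\epsilon^2$ for every $j$.

This has two consequences. First, by mass conservation and \eqref{E:near} at time $t_0$,
$$\Big|\int\chi_j\rho-M(\bR_j)\Big|\le C(\epsilon_*+\epsilon^2).$$
Second, by \eqref{E:a} and \eqref{E:diff},
$$\mathcal F(t)\le\mathcal F(t_0)+C(\epsilon_*^2+\epsilon^4)\le\sum_jS_j(\bR_j)+C(\epsilon_*^2+\epsilon^4).$$
Inserting these in \eqref{E:expand} and \eqref{E:coer}, we obtain
$$d(t)^2\le C\epsilon_*^2+C\epsilon^3=(CD^{-2}+C\epsilon)\epsilon^2.$$
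For $D$ large and then $\epsilon_1$ small, this gives $d(t)\le\epsilon/2$. Hence \eqref{E:boot} holds for all $t\ge t_0$, and Theorem \ref{T:stab} is proved.\qed

\section{The linearized operator has no trapped modes}\label{S:spec}

In this section $\omega>0$ and $|c|<1$ are fixed, and $\cA$ acts on complex-valued vectors.

\begin{proposition}\label{P:spec}
Let $\tau\in\R$, and let $z=(a,b,m,\nu)$ satisfy $a',b',m,\nu\in L^2$. If $(i\tau-\cA)z\in\spn(Z_1,Z_2)$, then $z\in\spn(Z_1,Z_2,Z_3,Z_4)$.
\end{proposition}

No decay of $a,b$ is assumed, so threshold resonances are covered. Let $\hat f(k)=\int e^{-iky}f\,dy$. The kernel $\sK=\hat\phi/2\pi$ is a positive multiple of $\sech(\lambda k)$, where $\lambda=\pi/(2\sqrt\omega)$. A \emph{pattern of degree} $r$ is a function
$$\Pi(k)=\pm\prod_{i=1}^r(e^{2\lambda k}-e^{2\lambda k_i}),\qquad k_i\in\R,$$
with repetitions allowed. Let $f$ be a real distribution that is the sum of a compactly supported distribution and a bounded function. Let $\cS(f)$ be the least degree of a pattern $\Pi$ for which $\Pi f$ is a nonzero nonnegative function, and let $\cS(f)=\infty$ if there is none. We need the classical variation diminishing property of $\sK$ (see \cite{Kar68}) in the following form.

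\begin{lemma}\label{L:vd}
The real-analytic function $\sK*f$ has at most $\cS(f)$ real zeros, counted with multiplicity.
\end{lemma}

\begin{proof}
With $\varsigma=e^{2\lambda k}$, the function $\sK*f(k)$ is a positive multiple of the pairing of $f(l)$ with $e^{\lambda l}/(\varsigma+e^{2\lambda l})$. Suppose it has zeros $\varsigma_0,\dots,\varsigma_r$, listed with multiplicity, and let $\Pi$ have degree $r$. By partial fractions, $f$ annihilates $e^{\lambda l}\Pi(l)/\prod_{i=0}^r(\varsigma_i+e^{2\lambda l})$. So $\Pi f$ cannot be nonzero and nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:spec}]
By \eqref{E:ker}, we may subtract a combination of the $Z_i$ and assume $\cA z=i\tau z$. Note that $a,b=O(1+|y|^{1/2})$.

\noindent\textbf{Step 1}. Let $\tau=0$. Since $m,\nu\in L^2$, the last two equations give $\nu=cm$ and $(1-c^2)m=-2\phi a$. The first two become $L_-b=L_+a=0$. The polynomially bounded solutions of these equations are the multiples of $\phi$ and of $\phi'$, respectively. So $z\in\spn(Z_1,Z_2)$. From now on $\tau\ne0$, and we show that $z=0$.

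\noindent\textbf{Step 2}. We use the standard factorization (see \cite{CGNT07})
$$T=\partial_y-\phi'/\phi,\qquad T^*T=L_-,\qquad TT^*=-\partial_y^2+\omega.$$
Let $\xi=Tb$. The first equation is $i\tau a=T^*\xi$, or $i\tau\phi a=-(\phi\xi)'$. Applying $i\tau T$ to the second gives $((-\partial_y^2+\omega)^2-\tau^2)\xi=-i\tau\phi m'$. Set
$$q_1=(k^2+\omega)^2-\tau^2,\qquad q_2=k^2-(\tau-ck)^2.$$
Eliminating $\nu$ from the last two equations gives $q_2\hat m=-2k^2\widehat{\phi a}$. Hence $X=\hat\xi$ and $G=\tau k\hat m$ satisfy
\begin{equation}\label{E:XG}
q_1X=Y:=\sK*G,\qquad q_2G=2k^4F,\qquad F:=\sK*X.
\end{equation}

The function $F=\widehat{\phi\xi}$ is bounded and real-analytic. The polynomial $q_2$ has two distinct nonzero roots $k_\pm=\pm\tau/(1\pm c)$. Since $G\in L^2_{\rm loc}$, we get $F(k_\pm)=0$, and $G$ is real-analytic.

Next, $\xi$ is the sum of $b'\in L^2$ and a function whose derivative is in $L^2$. So $kX\in L^2_{\rm loc}$. It follows that $Y$ vanishes at every real root of $q_1$. If $\tau^2\ne\omega^2$, these roots are simple and nonzero, and $X=Y/q_1$ is real-analytic. If $\tau^2=\omega^2$, then $q_1=k^2(k^2+2\omega)$ and $kX$ is real-analytic.

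Starting from $F=O(1)$, two passes through \eqref{E:XG} give $X=O(k^{-4})$ and $G=O(k^{-2})$ as $|k|\to\infty$.

The real and imaginary parts of $(X,G)$ inherit all these properties. If $X=G=0$, then $a=m=0$, and hence $z=0$. So assume that $(X,G)$ is real and nonzero. Since convolution with $\sK$ is injective, none of $X,G,F,Y$ vanishes identically.

In \eqref{E:XG}, no operation increases the number of sign changes, and division by $q_2$ removes two zeros. This would be a contradiction if we knew that the number of zeros were finite. The remaining steps get around that point.

\noindent\textbf{Step 3}. Fix a compact interval $J_0$, not containing $0$, on which $X$ and $G$ have no zeros. Finitely many distinct functions of the form $l\mapsto\sK^{(i)}(k-l)$ are linearly independent on $J_0$, by analyticity and inspection of their poles. So there is a bounded finite-rank operator $T_1:L^\infty\to C_c^\infty(J_0)$ such that $\sK*(f+T_1f)$ always vanishes at $k_\pm$ to at least the same order as $F$. Choose $T_2$ in the same way for $Y$ and the real roots of $q_1$.

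Let $R$ be so large that $(-R,R)$ contains $J_0$ and all real roots of $q_1q_2$. We also require $F(\pm R)\ne0$ and $Y(\pm R)\ne0$. Let $\mathcal B$ be the set of pairs $(f,g)$ of real functions, vanishing on $[-R,R]$, with $\|(1+|k|)^3f\|_{L^\infty}+\|g\|_{L^\infty}\le\epsilon$. For such a pair define
$$X_f=X+f+T_1f,\qquad G_g=G+g+T_2g,\qquad F_f=\sK*X_f,\qquad Y_g=\sK*G_g,$$
$$(f^+,g^+)=\mathbf 1_{|k|>R}\Big(\frac{\sK*(g+T_2g)}{q_1},\ \frac{2k^4\,\sK*(f+T_1f)}{q_2}\Big).$$
The linear map $(f,g)\mapsto(f^+,g^+)$ has norm at most $C/R$. We fix $R$ so that it maps $\mathcal B$ into itself. By \eqref{E:XG},
\begin{equation}\label{E:tail}
X_{f^+}=Y_g/q_1,\qquad G_{g^+}=2k^4F_f/q_2\qquad\text{for }|k|>R.
\end{equation}

Let $n_F$ be the sum of the orders of $F$ at $k_\pm$, plus the number of its other zeros of odd order in $(-R,R)$. Define $n_Y$ likewise, using $Y$ and the real roots of $q_1$. Zeros of odd order persist under small perturbations. So for $\epsilon$ small, every $(f,g)\in\mathcal B$ has the following properties:
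\begin{itemize}
\item $X_f$ and $G_g$ have the same signs as $X$ and $G$ on $J_0$;
\item $F_f$ and $Y_g$ have the same signs as $F$ and $Y$ at $\pm R$;
\item $F_f$ and $Y_g$ have at least $n_F$ and $n_Y$ zeros in $(-R,R)$, counted with multiplicity.
\end{itemize}

\noindent\textbf{Step 4}. Let $(f,g)\in\mathcal B$, with $\cS(X_f)$ and $\cS(G_g)$ finite. Since $G=2k^4F/q_2$, there is a pattern $\Pi$ of degree $n_F-2$, with all its roots in $(-R,R)$, such that $\Pi G\ge0$ on $[-R,R]$. Then also $\Pi G_{g^+}\ge0$ there.

By Lemma \ref{L:vd}, $F_f$ has at most $\cS(X_f)-n_F$ zeros in $|k|>R$. Multiply $\Pi$ by one factor for each of them, taken positive on $[-R,R]$. By \eqref{E:tail} and the matching of signs at $\pm R$, the product of the new pattern with $G_{g^+}$ is nonnegative on $\R$. Thus
$$\cS(G_{g^+})\le\cS(X_f)-2.$$

In the same way, there is a pattern $\Pi$ of degree at most $n_Y$, with roots in $(-R,R)$, such that $\Pi X\ge0$ on $[-R,R]$. When $\tau^2=\omega^2$, we take all $n_Y$ roots. One of them is $0$, so $\Pi X$ is indeed a function, equal to $\Pi Y/q_1$. The preceding argument now gives
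$$\cS(X_{f^+})\le\cS(G_g).$$

So the nonnegative integer $\cS(X_f)+\cS(G_g)$ drops by at least $2$ at each iteration. For $R'$ large, the pair $(f,g)=-\mathbf 1_{|k|>R'}(X,G)$ belongs to $\mathcal B$. For this pair $X_f$ and $G_g$ have compact support, so the integer is finite, by the analyticity in Step 2. Iterating from this pair gives a contradiction.
\end{proof}

\section{Convergence near each wave}\label{S:asym}

This section proves Theorem \ref{T:asym}. We keep the initial time $t_0=L/2$, fix $j$, and use the full decomposition \eqref{E:decomp} given by Lemma \ref{L:mod} with $(\omega^0,c^0)=(\omega_j,c_j)$. Write $\epsilon=\epsilon_*$, so that $L\ge\epsilon^{-4}$. By \S\ref{S:stab}, $z$ is bounded in the energy norm, and
\begin{equation}\label{E:small}
|\omega-\omega^0|+|c-c^0|+\|z\|_\Omega\le C\epsilon,\qquad w=w_1+w_2,\qquad\|w_1\|_{L^2\cap L^\infty}\le C\epsilon.
\end{equation}
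Here $w_2$ consists of the other $N-1$ waves, which are centered at distance at least $\theta t$ from $y=0$. For $A\ge2$, let
$$\zeta=\Omega^{1/A},\qquad\Phi(y)=\int_0^y\zeta^2,\qquad\cD^2=\cD_A(z)^2=\|(\zeta a)'\|_{L^2}^2+\|(\zeta b)'\|_{L^2}^2+\|\zeta(m,\nu)\|_{L^2}^2.$$
Then $|\Phi|\le\min(|y|,CA)$ and $\|z\|_\Omega^2\le[z]^2+\cD^2$. Only constants written $C_A$ depend on $A$. For $t_1>t_0+2$, set
$$\mathsf I=\int_{t_0}^{t_1}[z]^2\,dt,\qquad\mathsf J=\int_{t_0}^{t_1}\cD^2\,dt.$$

\noindent\textbf{Step 1}. We prove the virial estimate
\begin{equation}\label{E:virial}
\mathsf J\le C\,\mathsf I+C_A\epsilon(\mathsf I+\mathsf J)+C_A.
\end{equation}
Let $\varpi=\Im(\bar ww_y)+m\nu$. From \eqref{E:z},
\begin{multline*}
\varpi_t=-\partial_y\Big(2|w_y|^2-\tfrac12(|w|^2)_{yy}+\tfrac12(m^2+\nu^2)-cm\nu+m|w|^2+\phi am-\mu_2\varpi\Big)\\
+\big((Q^2)'-\tfrac12\dot c\big)|w|^2-2\phi'am+\mathcal E.
\end{multline*}
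Here $\mathcal E$ collects the terms containing some $Z_i$. After one integration by parts, $|\int\Phi\mathcal E|\le C(|\mu|+|\dot\omega|+|\dot c|)\|z\|_\Omega$. We also have
$$2\int\zeta^2|w_y|^2-\frac12\int(\zeta^2)''|w|^2=2\int|(\zeta w)_y|^2-\frac{\kappa_0^2}A\int\Omega^2\zeta^2|w|^2$$
and $|\int\zeta^2\varpi|\le C\cD$. Using $|c|<1$, \eqref{E:modeq} and the Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{E:vir1}
\frac d{dt}\int\Phi\varpi\ge\kappa\cD^2-C[z]^2-C\epsilon\|z\|_\Omega^2-C\int\zeta^2|w|^4-\frac{\dot c}2\int\Phi|w|^2.
\end{equation}

We treat the quartic term as in \cite{KMM22}. Since $(\tanh(\kappa_0y)\zeta^{-2})'\ge\kappa_0A^{-1}\zeta^{-2}$, an integration by parts against $|\zeta w|^4$ gives
$$\int\zeta^2|w|^4\le CA\int\zeta|w|^3|(\zeta w)_y|\le CA\epsilon\Big(\int\zeta^2|w|^4\Big)^{1/2}\cD+CAe^{-\theta t/A}.$$
In the last step we split one factor $w$ as $w_1+w_2$. Hence $\int\zeta^2|w|^4\le C_A\epsilon^2\cD^2+C_Ae^{-\theta t/A}$.

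The integral in the last term of \eqref{E:vir1} is not small, because of the other waves. It is, however, almost constant. By \eqref{E:small},
$$\Big|\int\Phi|w|^2-\Xi\Big|\le C_A\epsilon,\qquad\Xi=\Phi(\infty)\Big(\sum_{k>j}M(\bR_k)-\sum_{k<j}M(\bR_k)\Big).$$
So, by \eqref{E:modeq}, that term equals $-\frac12\dot c\,\Xi+O(C_A\epsilon\|z\|_\Omega^2)$. The quantity $\int\Phi\varpi+\frac12c\,\Xi$ is bounded by $CA$. Integrating \eqref{E:vir1} in time gives \eqref{E:virial}.

\noindent\textbf{Step 2}. We claim that for every $\eta>0$ there is $A\ge2$ such that
\begin{multline}\label{E:res}
[z]\le\eta\big(\cD_A(z)+|\mu|\big)+A\sum_{i=1}^4|\Lambda_i^0z|\\
+A\big\|(i\tau-\cA^0)z+\mu_1Z_1^0-\mu_2Z_2^0\big\|_{H^{-1}(-A,A)}
\end{multline}
for all $\tau\in\R$, $\mu\in\mathbb C^2$ and complex-valued $z\in H^1\times H^1\times L^2\times L^2$. Here the $\Lambda_i^0$ are extended complex linearly.

If not, there are $A_k\to\infty$ and $\tau_k,\mu^{(k)},z_k$ violating \eqref{E:res}, with $[z_k]=1$. Then $\cD_{A_k}(z_k)+|\mu^{(k)}|\le1/\eta$, and the other two terms, without their factors $A_k$, tend to $0$. In particular $|\zeta_k(a_k,b_k)|\le C_\eta(1+|y|^{1/2})$.

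Along a subsequence, $\mu^{(k)}$ converges, $\zeta_k(a_k,b_k)$ converges locally uniformly, and $\zeta_k(m_k,\nu_k)$ converges weakly in $L^2$. The limit $z$ has $a',b',m,\nu\in L^2$. Since $\zeta_k\to1$ locally and $\Omega/\zeta_k\le\Omega^{1/2}$, dominated convergence and Rellich's theorem give $[z_k-z]\to0$. So $[z]=1$, and also $\Lambda_i^0z=0$ for all $i$.

If $|\tau_k|\to\infty$, dividing the equation by $\tau_k$ shows that $z=0$. Otherwise we may assume $\tau_k\to\tau$, and then $(i\tau-\cA^0)z\in\spn(Z_1^0,Z_2^0)$. Proposition \ref{P:spec} and \eqref{E:blocks} again give $z=0$. This contradiction proves \eqref{E:res}.

\noindent\textbf{Step 3}. We return to the solution. By \eqref{E:z}, \eqref{E:modeq} and \eqref{E:small},
$$\big\|\partial_tz-\cA^0z+\mu_1Z_1^0-\mu_2Z_2^0\big\|_{H^{-1}(-A,A)}+\sum_i|\Lambda_i^0z|\le C_A\epsilon\|z\|_\Omega.$$
Here we used $\|w\|_{L^\infty(-A,A)}\le C_A\epsilon$, $|\mu|\le C\|z\|_\Omega$ and $\Lambda_iz=0$.

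Let $\chi(t)$ be supported in $[t_0,t_1]$, with $\chi=1$ on $[t_0+1,t_1-1]$, $0\le\chi\le1$ and $|\chi'|\le2$. Apply \eqref{E:res} to the time Fourier transforms of $\chi z$ and $\chi\mu$. All the seminorms involved are Hilbertian, so Plancherel's theorem gives
$$\mathsf I\le(C\eta^2+C_A\epsilon^2)(\mathsf I+\mathsf J)+C_A.$$
The final constant accounts for $\chi'z$ and the two end intervals. Combine this with \eqref{E:virial}, choosing first $\eta$, then $A$, and then $\epsilon_1$. We find that $\mathsf I+\mathsf J$ is bounded independently of $t_1$. Hence
\begin{equation}\label{E:L2}
\int_{t_0}^\infty\|z\|_\Omega^2\,dt<\infty.
\end{equation}

\noindent\textbf{Step 4}. By \eqref{E:L2} and \eqref{E:modeq}, $\omega(t)$ and $c(t)$ have limits $\omega_j^+$ and $c_j^+$. They lie within $C\epsilon$ of $\omega_j$ and $c_j$. Pairing \eqref{E:z} with $\Omega^2z$ and integrating by parts shows that $\frac d{dt}\|z\|_\Omega^2$ is bounded, since $z$ is bounded in the energy norm. So \eqref{E:L2} implies $\|z\|_\Omega\to0$.

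By \eqref{E:modeq}, $\mu\to0$, which gives the limits of $\dot\sigma_j$ and $\dot\gamma_j$. The remaining assertions follow from $\|z\|_\Omega\to0$ and the boundedness of $\bu$ in $\cX$.\qed

\section{Soliton trains for the Schr\"odinger equation}\label{S:NLS}

To prove Theorem \ref{T:NLS}, we drop $n$ and $v$ from \S\S\ref{S:mono}--\ref{S:stab} and use the densities
$$p=J,\qquad e=|u_x|^2-\frac2{\alpha+2}|u|^{\alpha+2},\qquad\Sigma=2|u_x|^2-\frac\alpha{\alpha+2}|u|^{\alpha+2}-\frac12\rho_{xx}.$$
The laws \eqref{E:local} hold for these. Since $\alpha\ge2$, we have $|u|^{\alpha+2}\le C\rho^2$ for solutions bounded in $H^1$. So the lower bound \eqref{E:flux} holds with $g=|Du|^2$, for every real $s$. This was the only place where the form of $\Sigma$ was used. Thus Proposition \ref{P:mono} holds for \eqref{E:NLS}, with no restriction on $s_0$.

In \S\ref{S:stab}, take $t_0=L/(c_N-c_1)$. Define $\gamma_j,\sigma_j$ by the two conditions \eqref{E:orth}, with $\phi^0=Q_{\omega_j}$. The first block of \eqref{E:blocks} is invertible, so these conditions can be solved, and differentiating them gives $|\dot\sigma_j-c_j|\le C\epsilon$.

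The energy is $C^3$ on $H^1$, so \eqref{E:expand} holds, with the last two terms of $\mathcal H$ replaced by the quadratic part of the potential energy at $R_u$. Lemma \ref{L:coer} holds for $L_-=-\partial_y^2+\omega-Q_\omega^\alpha$ and $L_+=L_--\alpha Q_\omega^\alpha$, by \cite{Wei85}, because $\alpha<4$. The condition $|\tilde c|<1$ was needed only for the acoustic variables. The four steps of \S\ref{S:stab} now apply without further change.\qed

\end{document}
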